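\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bde}{\boldsymbol{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hO}{\widehat{\Omega}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Li}{Li}

\begin{document}
\title{Lagrangian multiforms of higher degree\\ for the lattice AKP, BKP and CKP systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Lagrangian 3-form structure of the Hirota--Miwa equation is extended to every odd degree $2r-1\ge3$. The exterior derivative of the $(2r-1)$-form is a sum of products of $r$ copies of the equation, which gives a closure relation in $2r$ dimensions. The same construction yields Lagrangian multiforms of degrees $5,9,13,\dots$ for the lattice BKP and CKP equations. We prove that on solutions these forms are not exact, whatever the stencil of the potential, and do not reduce to products of scale-invariant closed forms of lower degree.
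\end{abstract}

\section{Introduction}

Lobb and Nijhoff \cite{LN} proposed that the Lagrangian of a multidimensionally consistent lattice equation be treated as a discrete form which is closed on solutions. The action is then unchanged when the surface carrying it is deformed. To fix notation, let $\tau$ be a function of $n\in\mathbb{Z}^N$, let $T_i$ be the shift by the unit vector $\bde_i$, and put $\Delta_i=T_i-1$. Subscripts on $\tau$, and on the quantities $w$, $w^{ij}$ below, denote shifts. A \emph{local $m$-form} $\alpha$ has skew-symmetric components $\alpha_{i_1\dots i_m}$, attached to the oriented elementary $m$-cubes. Each component is a smooth function of finitely many shifts of $\tau$, with no explicit dependence on $n$. The exterior derivative is
\begin{equation}
(\Delta\alpha)_{i_0\dots i_m}=\sum_{a=0}^m(-1)^a\Delta_{i_a}\alpha_{i_0\dots\widehat{i_a}\dots i_m},
\end{equation}
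and the closure relation states that $\Delta\alpha=0$ on solutions. An identity is said to hold \emph{on solutions} if it holds for all solutions on a sufficiently large finite box.

We consider the three scalar lattice equations of KP type. Let $p_1,\dots,p_N$ be distinct positive parameters. The Hirota--Miwa, or AKP, equation \cite{Hirota,Miwa} is
\begin{equation}\tag{A}
H_{ijk}:=A_{jk}\tau_i\tau_{jk}+A_{ki}\tau_j\tau_{ki}+A_{ij}\tau_k\tau_{ij}=0,\qquad A_{ij}=p_i-p_j .
\end{equation}
In the other two equations $A_{ij}=(p_i-p_j)/(p_i+p_j)$. Miwa's BKP equation \cite{Miwa} is
\begin{equation}\tag{B}
H_{ijk}:=A_{jk}\tau_i\tau_{jk}+A_{ki}\tau_j\tau_{ki}+A_{ij}\tau_k\tau_{ij}+A_{ij}A_{jk}A_{ki}\tau\tau_{ijk}=0 .
\end{equation}
The CKP equation \cite{Kashaev,Schief} is taken in the form
\begin{equation}\tag{C}
H_{ijk}:=\tau_kw^{ij}-w^{ik}w^{kj}-A_{ik}A_{jk}\tau w^{ij}_k=0,\qquad
w^{ij}=\bigl(\tau_i\tau_j-A_{ij}^2\tau\tau_{ij}\bigr)^{1/2},
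\end{equation}
which selects one branch of Kashaev's quartic relation. Throughout, $\tau$ is positive, and in case C so is the expression under the root. Each equation has the solution $\tau=1$ and admits the gauge transformations $\tau\to\tau\prod_i\gamma_i(n_i)$ with $\gamma_i>0$.

Lobb, Nijhoff and Quispel \cite{LNQ} found a dilogarithmic 3-form for (A) and proved its closure relation in four dimensions. They left open the existence of Lagrangian structures for equations of BKP type. The multiform Euler--Lagrange equations of their 3-form were analysed in \cite{LN2,BPS}. Later, 3-forms for the discrete and semi-discrete potential KP equations were given in \cite{N}, and a scalar Lagrangian for the discrete Darboux system in \cite{XFP}. For the \emph{continuous} Darboux system, Martins, Nijhoff and Riccombeni \cite{MNR} obtained multiforms of all odd degrees from Chern--Simons forms. For the lattice KP equations we know of no multiform of degree above three. For (B) and (C) we know of none in any degree in which $\tau$ is the field being varied.

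We construct, for each of the three equations and each $r\ge2$, an explicit $(2r-1)$-form $\cL^{(r)}$ which depends only on the values of $\tau$ at the vertices of its cube. There are three main results.
\begin{enumerate}
\item Identically in $\tau$, the form $\Delta\cL^{(r)}$ is a sum of products of $r$ copies of $H$. In particular $\cL^{(r)}$ is closed on solutions (Proposition \ref{P1}).
\item Solutions are critical for the action on every $(2r-1)$-dimensional surface. After a term quadratic in $H$ is added, they are the only such fields (Proposition \ref{P2}).
\item For all $r$ in case A, and for all odd $r$ in cases B and C, $\cL^{(r)}$ is not, on solutions, a combination of constant forms, exact forms and products of scale-invariant closed forms of lower degree (Proposition \ref{P3}).
\end{enumerate}

The method is to interpolate a lattice solution, cube by cube, to an exact solution of the continuous Darboux system, and then to integrate the Chern--Simons forms of \cite{MNR}. The interpolation rests on the known description of such lattice equations by minors, cf.\ \cite{KP,BS}. The idea of obtaining functional equations by integration over hypersimplices is due to Gelfand and MacPherson \cite{GM}. In case A our closure relations are akin to the functional equations of Grassmannian polylogarithms \cite{Gon}. On solutions our integrands are the invariant forms $\tr(G^{-1}dG)^{2r-1}$, up to a factor, whose integrals and Stokes relations were studied for graphs by Brown \cite{Brown}.

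\section{Lagrangian structure}

We fix $r\ge2$, put $m=2r-1$ and assume $N\ge 2r$.

\subsection{Interpolation of the $\tau$-function}

Define vertex and face quantities by
\begin{equation}
\begin{array}{lll}
\text{A:}& w=\tau,& w^{ij}=\tau_i,\\
\text{B:}& w=\tau^2,& w^{ij}=\tau_i\tau_j+A_{ij}\tau\tau_{ij},\\
\text{C:}& w=\tau,& w^{ij}\text{ as in (C)}.
\end{array}
\end{equation}
For a set $I$ of directions and distinct $i,j\notin I$, write $T_I=\prod_{l\in I}T_l$ and $\bde_I=\sum_{l\in I}\bde_l$, and put
\begin{equation}
\sigma_I=\prod_{\{k,l\}\subset I}A_{kl}^2,\qquad c_I=\sigma_I\,T_Iw,\qquad
c^{ij}_I=\sigma_I\Bigl(\prod_{l\in I}A_{il}A_{jl}\Bigr)T_Iw^{ij}.
\end{equation}

Consider the cube with base point $n$ and set of directions $J$, with coordinates $y\in[0,1]^J$. In cases B and C it is a single \emph{cell} with index set $\hat J=J$. To this cell we attach the polynomials
\begin{equation}\label{P}
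P=\sum_{I\subset\hat J}c_I\,t^I,\qquad P^{ij}=\sum_{I\subset\hat J\setminus\{i,j\}}c^{ij}_I\,t^I,\qquad t^I=\prod_{l\in I}t_l .
\end{equation}
In case A we cut the cube into the cells $q-1\le\sum_{i\in J}y_i\le q$, where $q=1,\dots,|J|$. We take $\hat J=J\cup\{0\}$ with the conventions
\[
\bde_0=0,\qquad T_0=1,\qquad A_{0j}=-A_{j0}=1,\qquad y_0=q-\sum_{i\in J}y_i .
\]
On the $q$-th cell we use \eqref{P}, keeping only $|I|=q$ in $P$ and $|I|=q-1$ in $P^{ij}$.

In all cases we write $\partial_i=\partial/\partial t_i$ and define a matrix of 1-forms, indexed by $\hat J$, by
\begin{equation}
\omega_{ij}=B_{ij}\,dt_j,\qquad B_{ij}=P^{ij}/P\quad(i\ne j),\qquad B_{ii}=\partial_i\ln P .
\end{equation}
These definitions do not require $\tau$ to be a solution. Let $\mathcal{R}$ be the real algebra generated by the values $\tau^{\pm1}$ at the vertices of the cube and, in case C, the square roots on its 2-faces. Let $\mathcal{I}\subset\mathcal{R}$ be the ideal generated by the expressions $H$ on its 3-faces.

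\begin{lemma}\label{L1}
For distinct $i,j,k$ the coefficients of the polynomial
\begin{equation}\label{R}
R_{ijk}=P\,\partial_kP^{ij}-P^{ij}\partial_kP+P^{ik}P^{kj}=P^2\bigl(\partial_kB_{ij}+B_{ik}B_{kj}\bigr)
\end{equation}
belong to $\mathcal{I}$. On solutions, $d\omega+\omega\wedge\omega=0$.
\end{lemma}

\begin{proof}
We show that over $\mathcal{R}/\mathcal{I}$ there are a scalar $c$, a matrix $G_0$ and vectors $u_i,v_i$, all independent of $t$, such that
\begin{equation}\label{G}
P=c\det G,\qquad P^{ij}=c\,u_j^T\adj(G)\,v_i,\qquad G=G_0+\sum_lt_lv_lu_l^T .
\end{equation}
This suffices. Over $\mathbb{R}$, \eqref{G} gives $B_{ij}=u_j^TG^{-1}v_i$ for all $i,j$, and hence the Darboux equations
\begin{equation}\label{Darboux}
\partial_kB_{ij}=-B_{ik}B_{kj}\qquad\text{for all }i,j,k ,
\end{equation}
which imply that $\omega$ is flat. The resulting relation $R_{ijk}=0$ is a polynomial identity in $c$ and the entries of $G_0,u_l,v_l$, so it also holds over $\mathcal{R}/\mathcal{I}$.

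\emph{Cases B and C.} Put $w^{ii}=w_i$. Modulo $\mathcal{I}$ we have
\begin{equation}\label{schur}
w_kw^{ij}-w^{ik}w^{kj}-A_{ik}A_{jk}\,w\,w^{ij}_k=0\qquad(k\ne i,j).
\end{equation}
For $i=j$ this is an identity. For $i\ne j$ the left-hand side equals $\tau\tau_kH_{ijk}$ in case B and $H_{ijk}$ in case C. Define matrices $M(I)$, indexed by $J\setminus I$, by
\[
M(I)_{ij}=c^{ij}_I/c_I\quad(i\neq j),\qquad M(I)_{ii}=c_{I\cup i}/c_I .
\]
The shift of \eqref{schur} by $T_I$ reads
\[
M(I\cup k)_{ij}=M(I)_{ij}-M(I)_{ik}M(I)_{kj}/M(I)_{kk}.
\]
So the $M(I)$ are the Schur complements of $M=M(\emptyset)$. It follows that $c_I=w\det M_{I,I}$ and $c^{ij}_I=w\det M_{iI,jI}$. Expansion in minors gives \eqref{G} with $c=w$, $G_0=1$, $u_i$ the standard basis vectors and $v_i=M^Tu_i$.

\emph{Case A.} Consider the alternating function $f(i_1,\dots,i_q)=(T_I\tau)\prod_{a<b}A_{i_ai_b}$, where $I=\{i_1,\dots,i_q\}\subset\hat J$. Up to nonzero constant factors, the left-hand sides of its three-term Pl\"ucker relations are shifts of
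\[
\Pi_{ijkl}=A_{ij}A_{kl}\tau_{ij}\tau_{kl}-A_{ik}A_{jl}\tau_{ik}\tau_{jl}+A_{il}A_{jk}\tau_{il}\tau_{jk}.
\]
They lie in $\mathcal{I}$, because $\Pi_{0jkl}=H_{jkl}$ and, for nonzero indices,
\[
\tau_i\Pi_{ijkl}=A_{ij}\tau_{ij}H_{ikl}-A_{ik}\tau_{ik}H_{ijl}+A_{il}\tau_{il}H_{ijk}.
\]
Fix a $q$-set $I_0$. Choose $q$-component vectors $v_i$ whose maximal minors agree with $f$ on $I_0$ and on the sets differing from $I_0$ in one element. The values of $f$ are invertible, so the three-term relations determine all other values by induction on $|I\setminus I_0|$. Hence $f(i_1,\dots,i_q)=\det(v_{i_1},\dots,v_{i_q})$ for all $I$. The vectors
\begin{equation}\label{u}
u_i=(p_i^{q-1},\dots,p_i,1)^T,\qquad u_0=(1,0,\dots,0)^T
\end{equation}
have maximal minors $\prod_{a<b}A_{i_ai_b}$. The Cauchy--Binet formula now gives \eqref{G} with $c=1$ and $G_0=0$.
\end{proof}

\subsection{Lagrangian $(2r-1)$-form}

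Let $h$ be the multi-affine function on $[0,1]^J$ with $h(\bde_I)=\ln c_I$ for all $I\subset J$. We map the interior of each cell into $t$-space by
\begin{equation}\label{chart}
t_i=\frac{y_i}{1-y_i}\exp\Bigl(-\frac{\partial h}{\partial y_i}\Bigr)\quad(i\in J),\qquad t_0=\frac{y_0}{1-y_0}\quad\text{(case A)}.
\end{equation}
A \emph{trace form} is a linear combination of forms $\tr(X_1\wedge\dots\wedge X_s)$, where $s\ge2$ and each $X_a$ is $\omega$ or $d\omega$. For a trace form $\theta$, let $[\theta]$ be the lattice form whose value on an oriented cube is the sum over its cells of the integrals of the pull-back of $\theta$ by \eqref{chart}.

\begin{lemma}\label{L2}
The pull-back of a trace form is smooth on each closed cell. The local form $[\theta]$ is real-analytic in $\tau$ and gauge invariant, and
\begin{equation}\label{stokes}
\Delta[\theta]=[d\theta].
\end{equation}
\end{lemma}

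\begin{proof}
The $(i,j)$ entries of $\omega$ and $d\omega$ both contain the factor $dt_j$. In a nonzero term $(X_1)_{i_1i_2}\wedge\dots\wedge(X_s)_{i_si_1}$ the indices $i_a$ are therefore distinct, and all derivatives are taken in other directions. Thus the $B_{ii}$ do not occur, and $\theta$ is unchanged when $B_{ij}$ is multiplied by $g_i(t_i)/g_j(t_j)$ for any nonvanishing functions $g_i$.

Put $x_i=t_i/(1+t_i)$. This is analytic on the closed cell, and equals $0$ or $1$ exactly when $y_i$ does. By the preceding remark, $\omega_{ij}$ may be replaced by $(W^{ij}/W)\,dx_j$, where
\begin{equation}\label{W}
W=P\prod_l(1-x_l)=\sum_Ic_I\prod_{l\in I}x_l\prod_{l\notin I}(1-x_l),\qquad W^{ij}=P^{ij}\prod_{l\ne i,j}(1-x_l)
\end{equation}
are polynomials in $x$. At every point of the cell, some $I$ in the sum contains all $l$ with $y_l=1$ and no $l$ with $y_l=0$. In case A this follows from $\sum_{l\in\hat J}y_l=q$. So $W>0$ on the closed cell, which proves smoothness and analyticity.

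Suppose that the coefficients are changed by
\begin{equation}\label{rescale}
c_I\to b\,c_I\prod_{l\in I}a_la'_l,\qquad c^{ij}_I\to b\,a_ia'_j\,c^{ij}_I\prod_{l\in I}a_la'_l ,
\end{equation}
with constants satisfying $b>0$, $a_la_l'>0$ and, in case A, $a_0a_0'=1$. Then $\omega$ is pulled back by $t_l\to a_la_l't_l$ and conjugated by a constant diagonal matrix. The corresponding change of $h$ in \eqref{chart} undoes this rescaling of $t$, so the pull-back of $\theta$ is unchanged. Gauge transformations are of the form \eqref{rescale}.

On a face $y_l=0$ or $y_l=1$, the terms containing the index $l$ vanish because they contain $dx_l$. For $y_l=0$ what remains is the form $\theta$ of that face. For $y_l=1$ the remaining coefficients are
\[
c_{I\cup l}=\Bigl(\prod_{k\in I}A_{kl}^2\Bigr)T_lc_I,\qquad c^{ij}_{I\cup l}=A_{il}A_{jl}\Bigl(\prod_{k\in I}A_{kl}^2\Bigr)T_lc^{ij}_I .
\]
These differ from the coefficients of that face by \eqref{rescale}, with $q$ lowered by one in case A. The same formulae with $l=0$ show that the contributions of adjacent cells cancel on their common wall. Now \eqref{stokes} is Stokes' theorem.
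\end{proof}

Let $F=d\omega+\omega\wedge\omega$. The Chern--Simons form \cite{CS}
\begin{equation}
\Theta_r=r\int_0^1\tr\bigl(\omega\wedge(s\,d\omega+s^2\omega\wedge\omega)^{r-1}\bigr)\,ds
\end{equation}
is a trace form and satisfies $d\Theta_r=\tr F^r$. If $F=0$, it reduces to
\begin{equation}\label{kappa}
\Theta_r=\kappa_r\tr\omega^m,\qquad\kappa_r=(-1)^{r-1}\frac{r!\,(r-1)!}{(2r-1)!}.
\end{equation}
We define the Lagrangian $m$-form by
\begin{equation}\label{Ldef}
\cL^{(r)}=[\Theta_r].
\end{equation}
It is skew-symmetric because the order of the directions enters only through the orientation of the cube.

\begin{proposition}\label{P1}
In each of the cases A, B, C, on every $2r$-cube and for every field $\tau$,
\begin{equation}\label{closure}
\Delta\cL^{(r)}=\sum C(\tau)\,H^{(1)}H^{(2)}\cdots H^{(r)} .
\end{equation}
The sum is finite, each $H^{(a)}$ is a copy of $H$ on a 3-face of the cube, and the coefficients $C$ are real-analytic. In particular the closure relation $\Delta\cL^{(r)}=0$ holds on solutions.
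\end{proposition}

\begin{proof}
By Lemma \ref{L2}, $\Delta\cL^{(r)}=[\tr F^r]$. Since $F_{ij}=\sum_k(\partial_kB_{ij}+B_{ik}B_{kj})\,dt_k\wedge dt_j$, we have
\[
\tr F^r=P^{-2r}\sum\ \bigwedge_{a=1}^rR_{i_ai_{a+1}k_a}\,dt_{k_a}\wedge dt_{i_{a+1}},\qquad i_{r+1}=i_1,
\]
where the $2r$ indices $i_a,k_a$ are distinct. The same formula holds in the coordinates $x$, with $W,W^{ij}$ in place of $P,P^{ij}$. The polynomial which then replaces $R_{ijk}$ is $R_{ijk}$ times powers of the $1-x_l$, so by Lemma \ref{L1} its coefficients lie in $\mathcal{I}$. Taking these coefficients out of the integrals leaves integrals of polynomial forms in $x$ divided by $W^{2r}$. These are analytic in $\tau$ because $W>0$.
\end{proof}

We give two examples, which are not used in the later proofs.

\paragraph{The 3-form for AKP.}
Let $r=2$, $J=\{1,2,3\}$ and $p_1>p_2>p_3$, and let $\tau$ solve (A). For $q=1,3$ the off-diagonal entries of $B$ are those of a matrix of rank one, so these cells contribute nothing. For $q=2$ the form $\tr\omega^3=\pm\tr(G^{-1}dG)^3$ descends to the projective space of the $t_l$, and \eqref{chart} covers its positive part with degree one. So we may put $t_0=1$ and integrate over $\mathbb{R}_+^3$. By \eqref{Darboux}, $P^2(B_{12}B_{23}B_{31}-B_{13}B_{32}B_{21})$ is independent of $t_1,t_2,t_3$. Its value at $(1,0,0)$ is $c_{\{0,2\}}c_{\{1,3\}}(z-z_0)$, where
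\[
z=\frac{A_{12}\tau_3\tau_{12}}{A_{13}\tau_2\tau_{13}},\qquad z_0=\frac{A_{12}}{A_{13}} .
\]
The integral of $P^{-2}$ is the one-loop box integral \cite{UD}, and one obtains
\[
\cL^{(2)}_{123}=-2\Li_2(z)+2\Li_2(z_0)-\ln(zz_0)\ln\frac{1-z}{1-z_0}.
\]
This is $-2$ times the Rogers dilogarithm of $z$, plus a constant and terms linear in $\ln\tau$. The argument $z$ is that of the dilogarithm in \cite{LNQ}.

\paragraph{The 5-form for BKP.}
In case B the map $y\mapsto x$ preserves every face of the cube and so has degree one. Hence
\[
\cL^{(3)}_{12345}=\int_{\mathbb{R}_+^5}\tr\Bigl(\omega\wedge d\omega\wedge d\omega+\tfrac32\,\omega^3\wedge d\omega+\tfrac35\,\omega^5\Bigr),
\]
where, for $i\ne j$,
\[
\omega_{ij}=\frac{\sum_{I\not\ni i,j}\sigma_I\bigl(\prod_{l\in I}A_{il}A_{jl}\bigr)\,t^I\,T_I(\tau_i\tau_j+A_{ij}\tau\tau_{ij})}{\sum_I\sigma_I\,t^I\,T_I\tau^2}\,dt_j .
\]

\medskip
We turn to the variational principle. For an $m$-form $\cL$ and a finite chain $\Sigma$ of oriented $m$-cubes, the action $S[\tau;\Sigma]$ is the sum of $\cL$ over $\Sigma$. As in \cite{LN2,BPS}, we call $\tau$ \emph{critical} if $\partial S/\partial\tau(n)=0$ for every $\Sigma$ and every vertex $n$ not on $\partial\Sigma$.

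Let $\hat H_{ijk}$ be the gauge-invariant quantity $H_{ijk}/(\tau\tau_{ijk})$ in cases A and B, and $H_{ijk}/(\tau_k\sqrt{\tau_i\tau_j})$ in case C. Let $Q_{i_1\dots i_m}$ be the sum of $\hat H^2$ over all 3-faces of the cube and all orderings of their directions. Put
\begin{equation}\label{Ltilde}
\widetilde\cL^{(r)}_{i_1\dots i_m}=\cL^{(r)}_{i_1\dots i_m}+\Bigl(\prod_{a<b}A_{i_ai_b}\Bigr)Q_{i_1\dots i_m}\ln\tau .
\end{equation}
The two Lagrangians and their first derivatives agree on solutions.

\begin{proposition}\label{P2}
Every solution is critical for $\cL^{(r)}$, and its action depends only on $\partial\Sigma$. A field is critical for $\widetilde\cL^{(r)}$ if and only if it is a solution.
\end{proposition}

\begin{proof}
If $n$ is not on $\partial\Sigma$, the cubes of $\Sigma$ through $n$ define an $(m-1)$-cycle in the link of $n$. The link is a sphere of dimension $N-1>m-1$, so this cycle bounds. Thus $\Sigma$ agrees near $n$ with the boundary of a chain of $2r$-cubes. Criticality is therefore equivalent to the corner equations, which say that on each $2r$-cube all first derivatives of $\Delta\cL$ vanish. By \eqref{closure} and \eqref{Ltilde} they hold on solutions for both Lagrangians. Two chains with the same boundary differ by a boundary, so closure gives the statement about the action.

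Conversely, let $\tau$ be critical for $\widetilde\cL^{(r)}$. On a $2r$-cube, apply the variation $\delta\ln\tau=1$ on the facet $y_l=1$ and $\delta\ln\tau=0$ on the facet $y_l=0$. This is a gauge variation, so $\cL^{(r)}$ and $Q$ do not change. The factor $\ln\tau$ in \eqref{Ltilde} changes only for the facet $y_l=1$, since that is the only facet whose base point is varied. The corner equations therefore force $Q=0$ on this facet. Every 3-cube lies in such a facet, so $H=0$ everywhere.
\end{proof}

\subsection{Non-triviality}

A closure relation is of interest only if it has no trivial explanation. Constant forms, exact forms and forms which vanish on solutions are all closed on solutions. So are cup products of closed forms,
\[
(\alpha\cup\beta)_J=\sum_{J=J'\sqcup J''}\sgn(J',J'')\,\alpha_{J'}\,T_{J'}\beta_{J''},
\]
because this product obeys the Leibniz rule. For instance, the 3-form of \cite{LNQ} times a constant 2-form is a closed 5-form. The next result excludes explanations of this kind.

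\begin{proposition}\label{P3}
Let $r\ge2$ be arbitrary in case A, and odd in cases B and C. There is no identity on solutions of the form
\begin{equation}\label{trivial}
\cL^{(r)}=C+\Delta K+\sum_\nu\alpha_\nu\cup\beta_\nu ,
\end{equation}
where $C$ is a constant form, $K$ is a local form, and the finitely many $\alpha_\nu,\beta_\nu$ are local forms of degree less than $m$ which are closed on solutions and invariant under constant rescalings of $\tau$. These forms may have any finite stencil and need only be defined near $\tau=1$.
\end{proposition}

\begin{proof}
We construct a linear functional which annihilates the right-hand side of \eqref{trivial} but not the left.

\emph{Step 1: a shift-invariant family of solutions.} Put
\[
\rho_\lambda(n)=\prod_i(p_i-\lambda)^{n_i}\quad\text{(A)},\qquad
\rho_\lambda(n)=\prod_i\Bigl(\frac{p_i-\lambda}{p_i+\lambda}\Bigr)^{n_i}\quad\text{(B, C)},\qquad
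\xi_\lambda=\partial_\lambda\ln\rho_\lambda .
\]
The function $\xi_\lambda$ is linear in $n$, and in cases B and C it is even in $\lambda$. Choose $\lambda_1,\dots,\lambda_m$ in $(0,\min p_i)$ such that the numbers $\rho_{\lambda_a}(\bde_1)$ are multiplicatively independent, and write $\xi_a=\xi_{\lambda_a}$. We have $\xi_a(\bde_i)=-1/(p_i-\lambda_a)$ in case A and $\xi_a(\bde_i)=-2p_i/(p_i^2-\lambda_a^2)$ otherwise. By Cauchy's determinant formula the constant 1-forms $d\xi_a$ satisfy
\begin{equation}\label{indep}
d\xi_1\wedge\dots\wedge d\xi_m\ne0 .
\end{equation}

Let $\Lambda=(\lambda_1,\dots,\lambda_m)$ in case A, and $\Lambda=(\lambda_1,\dots,\lambda_m,-\lambda_1,\dots,-\lambda_m)$ in cases B and C. Define a matrix indexed by $\Lambda$ by
\begin{equation}
\Omega_{\lambda\mu}=\frac{\rho_\lambda/\rho_\mu}{\lambda-\mu}\quad(\lambda\ne\mu),\qquad
\Omega_{\lambda\lambda}=\begin{cases}\xi_\lambda&\text{(A, C)},\\ \xi_\lambda+1/(2\lambda)&\text{(B)}.\end{cases}
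\end{equation}
With the diagonal matrices $\rho=\diag(\rho_\lambda)$ and $\xi=\diag(\xi_\lambda)$ it satisfies
\begin{equation}\label{Oshift}
\Omega(n+n')=\rho(n')\,\Omega(n)\,\rho(n')^{-1}+\xi(n').
\end{equation}
For $g>0$ and an $m\times m$ matrix $\eps$, and with $D=\diag(\lambda_1,\dots,\lambda_m)$, set
\begin{equation}\label{family}
\begin{array}{lll}
\text{A:}&\tau=g\det(1+E\Omega),&E=\eps,\\
\text{B:}&\tau=g\det(1+E\Omega)^{1/2},&E=\diag(\eps,\,D^{-1}\eps^TD),\\
\text{C:}&\tau=g\det(1+E\Omega),&E=\diag(\eps,\,\eps^T).
\end{array}
\end{equation}
These are confluent versions of the usual soliton determinants, cf.\ \cite{FN}. The Appendix shows that they are solutions on any given box when $\eps$ is small. By \eqref{Oshift}, the shift by $n'$ acts on the parameters by
\begin{equation}\label{action}
\eps\to\rho^{-1}(1+\eps\xi)^{-1}\eps\,\rho,\qquad g\to g\det(1+\eps\xi)^\ell .
\end{equation}
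Here $\rho,\xi$ are evaluated at $n'$ and restricted to $\lambda_1,\dots,\lambda_m$, and $\ell=1,1,2$ in cases A, B, C.

\emph{Step 2: an invariant functional.} For a smooth function $f(g,\eps)$ define
\begin{equation}
\Phi(f)=\sum_{\pi\in S_m}\sgn\pi\,
\frac{\partial^mf}{\partial\eps_{\pi_1\pi_2}\,\partial\eps_{\pi_2\pi_3}\cdots\partial\eps_{\pi_m\pi_1}}\bigg|_{g=1,\ \eps=0}.
\end{equation}
It involves only the Taylor coefficients of the \emph{cyclic monomials} $\eps_\pi=\eps_{\pi_1\pi_2}\cdots\eps_{\pi_m\pi_1}$. Since $m$ is odd, the $m$ permutations giving the same monomial have the same sign, so $\Phi(\eps_\pi)=m\sgn\pi$.

The map \eqref{action} is composed of a diagonal conjugation, which fixes each $\eps_\pi$, and the flows for times $\xi_a$ of the commuting vector fields
\[
X_a=\ell\,\eps_{aa}\,g\frac{\partial}{\partial g}-\sum_{b,c}\eps_{ba}\eps_{ac}\frac{\partial}{\partial\eps_{bc}} .
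\]
The coefficient of $\eps_\pi$ in $X_af$ is minus the coefficient in $f$ of the monomial obtained by removing $a$ from the cycle. Each cycle of length $m-1$ arises in this way from $m-1$ cycles, by inserting $a$ in its $m-1$ gaps. The signs of these cycles alternate and $m-1$ is even. Hence $\Phi(X_af)=0$ for every $f$, and therefore
\begin{equation}\label{inv}
\Phi(T_if)=\Phi(f).
\end{equation}
Applied componentwise to a local form evaluated on \eqref{family}, $\Phi$ gives a constant form. We have $\Phi(C)=0$, and \eqref{inv} gives $\Phi(\Delta K)=0$.

\emph{Step 3: the value on $\cL^{(r)}$.} Let $\omega^0$ and $h^0$ be $\omega$ and $h$ for $\tau=1$, and let $[\ ]_0$ denote integration with $h^0$ in place of $h$ in \eqref{chart}. The homotopy $(1-s)h+sh^0$ is compatible with restriction to faces, and $\Theta_r$ is closed on solutions. By Stokes' theorem, $[\Theta_r]-[\Theta_r]_0$ is then, on solutions, the exterior derivative of a local form.

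Next we use the triangle formula for Chern--Simons transgressions \cite{MSZ}. Put
\[
\Theta(\omega,\omega')=r\int_0^1\tr\bigl((\omega-\omega')\wedge F_s^{\,r-1}\bigr)ds ,
\]
where $F_s$ is the curvature of $\omega'+s(\omega-\omega')$. The formula states that
\[
\Theta(\omega,0)-\Theta(\omega^0,0)-\Theta(\omega,\omega^0)=d\theta ,
\]
where $\theta$ is a universal linear combination of traces of products of at least two of $\omega,\omega^0,d\omega,d\omega^0$. For two flat connections $F_s=s(s-1)(\omega-\omega')^2$. So by Lemma \ref{L1} we have, on solutions,
\[
\Theta_r=\kappa_r\tr(\omega^0)^m+\kappa_r\tr(\omega-\omega^0)^m+d\theta .
\]
The proofs of smoothness and of \eqref{stokes} apply unchanged to such mixed traces and to $[\ ]_0$, since on a face $\omega$ and $\omega^0$ undergo the same rescaling and conjugation. The first term does not depend on $\tau$. Thus
\[
\Phi(\cL^{(r)})=\kappa_r\,\Phi\bigl([\tr(\omega-\omega^0)^m]_0\bigr).
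\]
In the Appendix we show that on each cell
\begin{equation}\label{first}
\tr(\omega-\omega^0)^m=\tr(E\,d\hO)^m+O(\eps^{m+1}),\qquad
\hO=\frac{\sum_I\sigma_I\,t^I\,\Omega(n+\bde_I)}{\sum_I\sigma_I\,t^I},
\end{equation}
where $I$ has the same range as in $P$. Pulled back by \eqref{chart} with $h=h^0$, the matrices $\hO$ are smooth on closed cells and agree on common faces, as in Lemma \ref{L2}. They define a continuous function on $\mathbb{R}^N$ which obeys \eqref{Oshift} under integer translations.

A term of $\tr(E\,d\hO)^m$ is a product of entries $E_{\mu_1\nu_1}\cdots E_{\mu_m\nu_m}$ times
\[
d\hO_{\nu_1\mu_2}\wedge d\hO_{\nu_2\mu_3}\wedge\dots\wedge d\hO_{\nu_m\mu_1}.
\]
It contributes to $\Phi$ only if that product is a nonzero multiple of a cyclic monomial. An entry $E_{\mu\nu}$ proportional to $\eps_{ab}$ has $\rho_\nu/\rho_\mu=\rho_{\lambda_b}/\rho_{\lambda_a}$, in either block. So for a contributing term $\prod_s\rho_{\nu_s}/\rho_{\mu_s}=1$. If some factor $d\hO_{\nu\mu}$ is off-diagonal, replacing it by $\hO_{\nu\mu}$ gives, up to sign, a periodic primitive. The integral over a unit cube then vanishes.

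In the remaining terms each $\hO_{\lambda\lambda}$ is $\xi_\lambda$ plus a periodic function, so it may be replaced by $\xi_\lambda$ under the integral. We are left with $\tr(E\,d\xi)^m$. The block $\eps$ gives
\[
\sum_{\pi\in S_m}\sgn\pi\ \eps_\pi\ d\xi_1\wedge\dots\wedge d\xi_m .
\]
In cases B and C the second block gives the same expression with every cycle reversed. Reversal has sign $(-1)^{m(m-1)/2}=(-1)^{r-1}$. Therefore
\begin{equation}\label{value}
\Phi(\cL^{(r)})=\chi\,\kappa_r\,m\cdot m!\ d\xi_1\wedge\dots\wedge d\xi_m,\qquad
\chi=\begin{cases}1&\text{(A)},\\1+(-1)^{r-1}&\text{(B, C)}.\end{cases}
\end{equation}
By \eqref{indep} this is nonzero under our hypothesis on $r$.

\emph{Step 4: products.} Let $\alpha,\beta$ be one of the pairs in \eqref{trivial}. On the family \eqref{family} they do not depend on $g$, and we replace them by their formal Taylor series in $\eps$.

We first show that $\Phi(\alpha)=\Phi(\beta)=0$. Put $\Psi_a(f)=\Phi(\partial f/\partial\eps_{aa})$, which is invariant under diagonal conjugation. On functions of $\eps$ alone,
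\[
\Bigl[\frac{\partial}{\partial\eps_{aa}},X_b\Bigr]=-\delta_{ab}\sum_c\Bigl(\eps_{ac}\frac{\partial}{\partial\eps_{ac}}+\eps_{ca}\frac{\partial}{\partial\eps_{ca}}\Bigr).
\]
Hence $\Psi_a(X_bf)=-2\delta_{ab}\Phi(f)$. Integrating along the flows gives $\Psi_a(\Delta_if)=-2\xi_a(\bde_i)\Phi(f)$. As $\alpha$ is closed,
\[
0=\Psi_a(\Delta\alpha)=-2\,d\xi_a\wedge\Phi(\alpha),\qquad a=1,\dots,m .
\]
By \eqref{indep}, $\Phi(\alpha)$ is divisible by $d\xi_1\wedge\dots\wedge d\xi_m$. Its degree is less than $m$, so it vanishes. The same holds for $\beta$.

Now decompose power series by their weight under diagonal conjugation. The shifts \eqref{action} preserve this decomposition. On a component of nonzero weight, $T_1$ is a scalar plus an operator which raises the degree. By the choice of the $\lambda_a$ the scalar is not $1$. So $\Delta_1$ is invertible on that component, and every closed form with coefficients in it is exact. By the Leibniz rule and \eqref{inv}, we may therefore replace $\alpha,\beta$ by their parts of weight zero when computing $\Phi(\alpha\cup\beta)$.

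No divisor of a cyclic monomial has weight zero, apart from $1$ and the monomial itself. Consequently
\[
\Phi(\alpha\cup\beta)=\alpha|_{\eps=0}\wedge\Phi(\beta)+\Phi(\alpha)\wedge\beta|_{\eps=0}=0 .
\]
So $\Phi$ annihilates the right-hand side of \eqref{trivial}, contradicting \eqref{value}.
\end{proof}

\section{Discussion}

The closure relation of \cite{LNQ} is the first of an infinite sequence for the Hirota--Miwa equation, one in each even dimension from four onwards. By Proposition \ref{P3}, none of the forms in this sequence is obtained by multiplying earlier ones. Every second member has a non-trivial counterpart for the BKP and CKP equations. Some remarks on the scope of these results are in order.

First, the question in \cite{LNQ} about equations of BKP type is answered here in degrees $5,9,13,\dots$, and not in degree three. For even $r$ the value \eqref{value} is zero in cases B and C, and we make no claim of non-triviality. In case C the form $\cL^{(r)}$ then vanishes on solutions, because the matrix $B$ is symmetric. The same restriction on the degree appears for symmetric matrices in \cite{Brown}.

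Second, for $r\ge3$ the second derivatives of $\Delta\cL^{(r)}$ also vanish on solutions, as in the continuous theory of \cite{MNR}. We have not shown that every critical field of $\cL^{(r)}$ itself is a solution. The converse in Proposition \ref{P2} comes from gauge invariance and the added term in \eqref{Ltilde}. That term vanishes on solutions, so Proposition \ref{P3} applies equally to $\widetilde\cL^{(r)}$.

Third, we have worked with positive fields, for which no choice of branches arises and the closure relation holds with no additive constant. In case B the denominators contain only $\tau^2$. There Propositions \ref{P1} and \ref{P2} hold for all real nowhere vanishing fields, with $\ln|\tau|$ in \eqref{Ltilde}.

It would be interesting to evaluate $\cL^{(r)}$ for $r\ge3$ in terms of polylogarithms, and to compare the result in case A with the functions of \cite{Gon}.

\appendix
\section{Determinant computations}

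We prove that \eqref{family} consists of solutions and that \eqref{first} holds. Fix a cell with base point $n$, and evaluate $\rho_\lambda$ and $\Omega$ at $n$ unless another argument is shown.

\paragraph{Minors.}
In case A put $v_i^0=u_i$ as in \eqref{u}, and
\[
\phi(\lambda)=\rho_\lambda\,(\lambda^{q-1},\dots,\lambda,1)^T,\qquad \psi_i(\mu)=-\frac{1}{\rho_\mu(p_i-\mu)},\qquad\psi_0=0 .
\]
Let $V_I$ be the matrix with columns $v_i^0$, $i\in I$, and let $\phi_I=\phi$. In cases B and C put
\[
(v_i^0)_j=M^0_{ij}=\frac{2\sqrt{p_ip_j}}{p_i+p_j},\qquad \phi_j(\lambda)=\frac{\sqrt{2p_j}\,\rho_\lambda}{p_j+\lambda},\qquad\psi_i(\mu)=-\phi_i(-\mu).
\]
Let $V_I=M^0_{I,I}$, whose determinant is $\sigma_I$, and let $\phi_I$ be the restriction of $\phi$ to $I$. In all cases, with $\psi_I=(\psi_i)_{i\in I}$,
\begin{equation}\label{incr}
\Omega_{\lambda\mu}(n+\bde_I)-\Omega_{\lambda\mu}(n)=\psi_I(\mu)^T\,V_I^{-1}\phi_I(\lambda).
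\end{equation}
For $\lambda\ne\mu$ in case A, this is Lagrange interpolation at the points $p_i$ of the following polynomial in $\lambda$:
\[
\frac{1}{\lambda-\mu}\Bigl(1-\prod_{i\in I\setminus0}\frac{p_i-\lambda}{p_i-\mu}\Bigr).
\]
Its value at $p_i$ is $1/(p_i-\mu)$, and its coefficient of $\lambda^{q-1}$ vanishes when $0\in I$. In cases B and C, \eqref{incr} is Cauchy's formula for the determinant with entries $1/(a+b)$, where $a$ runs over $(p_i)_{i\in I},-\mu$ and $b$ over $(p_i)_{i\in I},\lambda$. The case $\lambda=\mu$ follows by taking the limit.

Put $U=(1+E\Omega)^{-1}E$ and
\begin{equation}\label{dressed}
v_i=v_i^0+\sum_{\mu,\lambda\in\Lambda}\psi_i(\mu)\,U_{\mu\lambda}\,\phi(\lambda).
\end{equation}
Let $V'_I$ be formed from the $v_i$ as $V_I$ is from the $v_i^0$. By \eqref{incr} and $\det(1+XY)=\det(1+YX)$,
\begin{equation}\label{minors}
\det\bigl(1+E\Omega(n+\bde_I)\bigr)\det V_I=\det\bigl(1+E\Omega(n)\bigr)\det V'_I .
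\end{equation}
This holds for every small matrix $E$, whether or not it has the form in \eqref{family}.

\paragraph{The equations.}
In case A, \eqref{minors} shows that the function $f$ in the proof of Lemma \ref{L1} is $\tau(n)$ times the maximal minors of the $v_i$. The Pl\"ucker relation for $q=2$ then gives (A).

In cases B and C, let $M'$ be the matrix with rows $v_i^T$, so that $c_I=w\det M'_{I,I}$. Let $Z$ be the permutation matrix of $\lambda\to-\lambda$ on $\Lambda$, and put
\[
S=ZE,\qquad \Gamma=\Omega Z,\qquad U'=S(1+\Gamma S)^{-1},\qquad Y=(\phi_i(\lambda))_{i\in J,\,\lambda\in\Lambda}.
\]
Then $M'=M^0-YU'Y^T$.

In case C the matrices $S$ and $\Gamma$ are symmetric, and hence so is $M'$. Its principal minors and the Desnanot--Jacobi identity give
\[
M'_{ii}=\frac{\tau_i}{\tau},\qquad M'_{ij}=\pm\frac{w^{ij}}{\tau},\qquad M'_{ij}M'_{kk}-M'_{ik}M'_{kj}=\pm A_{ik}A_{jk}\frac{w^{ij}_k}{\tau}.
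\]
Both signs are $+$ at $\eps=0$, and so for small $\eps$. This proves (C), and shows that $M'$ is the matrix $M$ of Lemma \ref{L1}.

In case B write $\mathsf{L}=\diag(\lambda)_{\lambda\in\Lambda}$ and $\mathsf{p}=\diag(p_i)$. Let $\varrho$ and $\eta$ be the column vectors with entries $\rho_\lambda$ and $\sqrt{2p_i}$. The definitions give
\[
\mathsf{L}S+S^T\mathsf{L}=0,\qquad \mathsf{L}\Gamma+\Gamma^T\mathsf{L}=\varrho\varrho^T,\qquad
\mathsf{p}Y=\eta\varrho^T-Y\mathsf{L},\qquad \mathsf{p}M^0+M^0\mathsf{p}=\eta\eta^T .
\]
The term $1/(2\lambda)$ in $\Omega_{\lambda\lambda}$ is needed for the $(\lambda,-\lambda)$ entry of the second relation. The first two relations imply $\mathsf{L}U'+U'^T\mathsf{L}=U'^T\varrho\varrho^TU'$. The last two then give
\[
\mathsf{p}M'+M'^T\mathsf{p}=(\eta-YU'^T\varrho)(\eta-YU'^T\varrho)^T .
\]
Thus $\mathsf{p}^{1/2}M'\mathsf{p}^{-1/2}$ has entries $b_ib_j+s_{ij}$ with $s_{ij}=-s_{ji}$, where $b_i=1$ and $s_{ij}=A_{ij}$ at $\eps=0$. Its principal minors of orders one, two and three are
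\[
b_i^2,\qquad s_{ij}^2,\qquad (b_is_{jk}+b_js_{ki}+b_ks_{ij})^2 .
\]
Equate these with $c_I/w$ and fix the signs at $\eps=0$. We obtain
\[
b_i=\frac{\tau_i}{\tau},\qquad s_{ij}=A_{ij}\frac{\tau_{ij}}{\tau},\qquad
b_is_{jk}+b_js_{ki}+b_ks_{ij}=-A_{ij}A_{jk}A_{ki}\frac{\tau_{ijk}}{\tau}.
\]
This proves (B), and shows that $M=\mathsf{p}^{1/2}M'\mathsf{p}^{-1/2}$.

\paragraph{Proof of \eqref{first}.}
We have shown that $B_{ij}=u_j^TG^{-1}v_i$, with the vectors \eqref{dressed} in \eqref{G}. In case B this holds up to conjugation by $\mathsf{p}^{1/2}$, which affects $\omega$ and $\omega^0$ alike and does not change the trace. Let $G^0$ and $B^0$ be the values of $G$ and $B$ at $E=0$, and put
\[
\hat\phi_j(\lambda)=u_j^T(G^0)^{-1}\phi(\lambda),\qquad \hat\psi_i(\mu)=\psi_i(\mu)-\sum_lB^0_{il}\,t_l\,\psi_l(\mu).
\]
Since $U=E+O(\eps^2)$, expansion of $u_j^TG^{-1}v_i$ gives
\begin{equation}\label{lin}
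(\omega-\omega^0)_{ij}=\sum_{\mu,\lambda}\hat\psi_i(\mu)\,E_{\mu\lambda}\,\hat\phi_j(\lambda)\,dt_j+O(\eps^2).
\end{equation}
On the other hand, \eqref{minors} implies
\[
\sum_I\sigma_I\,t^I\det\bigl(1+E\Omega(n+\bde_I)\bigr)=\det\bigl(1+E\Omega(n)\bigr)\det G
\]
for all small $E$. The terms linear in $E$ give $\hO_{\lambda\mu}=\Omega_{\lambda\mu}(n)+\sum_lt_l\,\psi_l(\mu)\,\hat\phi_l(\lambda)$. Differentiating, and using $\partial_i\hat\phi_l=-B^0_{il}\hat\phi_i$, we find
\[
d\hO_{\lambda\mu}=\sum_i\hat\phi_i(\lambda)\,\hat\psi_i(\mu)\,dt_i .
\]
Together with \eqref{lin} and the cyclicity of the trace, this gives \eqref{first}.

\end{document}
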